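\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\HH}{\mathcal H}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{ALL INTEGRABLE PROBLEMS WITH POLYNOMIAL GYROSCOPIC FORCES FOR A RIGID BODY OF KOWALEVSKI'S CONFIGURATION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A rigid body with moments of inertia $A=B=2C$ turns about a fixed point in potential and gyroscopic force fields that share an axis of symmetry. The vector potential is any polynomial in the Poisson variables, and the scalar potential is any polynomial plus any rational function of $\gamma_3$. We find all such problems that have, on some level of the cyclic integral, a complementary integral polynomial in the angular velocity. No bound is imposed on the degree of the forces or of the integral. There are exactly five families. One of them contains the case found by Yehia and Elmandouh in 2013. In particular, that case is integrable only on the zero level, and when its sixth-order singular term is present it admits no further generalization in this class.
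\end{abstract}

\section{Introduction}

Let a rigid body with inertia matrix $\mathbf I=\mathrm{diag}(A,B,C)$ have a fixed point, and let the forces acting on it be symmetric about an axis fixed in space, with unit vector $\boldsymbol\gamma$. Such forces are described by a scalar potential $V(\boldsymbol\gamma)$ and a vector potential $\mathbf l(\boldsymbol\gamma)$. The angular velocity $\boldsymbol\omega$ satisfies the equations \cite{Y86}
\begin{equation}\label{ep}
\dot{\boldsymbol\omega}\mathbf I+\boldsymbol\omega\times(\boldsymbol\omega\mathbf I+\boldsymbol\mu)=\boldsymbol\gamma\times\nabla V,\qquad
\dot{\boldsymbol\gamma}+\boldsymbol\omega\times\boldsymbol\gamma=0,
\end{equation}
where $\boldsymbol\mu=\nabla(\mathbf l\cdot\boldsymbol\gamma)-(\nabla\cdot\mathbf l)\boldsymbol\gamma$. They always have the integrals
\[
I_1=\tfrac12\boldsymbol\omega\mathbf I\cdot\boldsymbol\omega+V,\qquad I_2=\boldsymbol\gamma^2=1,\qquad I_3=(\boldsymbol\omega\mathbf I+\mathbf l)\cdot\boldsymbol\gamma=f .
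\]
Integrability on the level $I_3=f$ requires one more. By a \emph{complementary integral} we mean a polynomial in $\boldsymbol\omega$, with coefficients rational in $\boldsymbol\gamma$, which is conserved on that level and is independent of $I_1$ there.

Many such integrals have been found under Kowalevski's condition $A=B=2C$. The earlier work falls into three groups.

\begin{enumerate}
\item \textbf{Generalizations of Kowalevski's case.} A gyrostatic momentum was added by Yehia \cite{Y86b}, and variable gyroscopic forces by Sokolov \cite{Sok}; see also \cite{ST,Y03}. These cases hold on every level. On the zero level a term $\lambda/\gamma_3^2$ can be added \cite{YE11}.

\item \textbf{Generalizations of Chaplygin's case.} Chaplygin's quadratic potential \cite{Ch} is integrable on the zero level. It can be combined with gravity, with Goriachev's term $\lambda/\gamma_3^2$ \cite{Gor} and with a gyrostatic momentum \cite{Y96}. In another direction, Yehia \cite{Y03} added the term $\rho(\gamma_3^{-4}-\gamma_3^{-6})$, and Yehia and Elmandouh \cite{YE13} then added finite gyroscopic forces together with a quartic potential. Later work on these systems includes \cite{E15,Ts,YE16}. Bizyaev, Borisov and Mamaev \cite{BBM} obtained the case $\rho=0$, with a gyrostatic momentum, by reduction from \cite{ST}.

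\item \textbf{Converse results.} The general integrable cases are known to be exhausted for the heavy body \cite{Zig} and for the heavy gyrostat \cite{Gav}. Wolf and Efimovskaya \cite{WE} classified by computer algebra the quadratic Hamiltonians on $e(3)$ of a symmetric body that have an integral of degree three or four. None of these results covers the forces of \cite{YE13}.
\end{enumerate}

The results of the first two groups are sufficient conditions, each obtained from a particular construction. They leave open whether the case of \cite{YE13} admits more parameters, whether it survives on other levels, and whether forces or integrals of higher degree give further cases.

We answer these questions by a necessary and sufficient condition, valid in a class that contains all the forces of \cite{YE13}, singular terms included. The five families in the answer are known. What is new is the proof that there are no others. Singular vector potentials, and singular scalar terms that are not rational functions of $\gamma_3$, are outside the class considered.

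\section{The list of integrable problems}

Take $A=B=2$, $C=1$, and put $\mathbf M=\boldsymbol\omega\mathbf I+\mathbf l$. Equations (\ref{ep}) are Hamiltonian on $e(3)$. Up to a constant factor, the Hamiltonian is
\begin{equation}\label{H}
H=4I_1=(M_1-l_1)^2+(M_2-l_2)^2+2(M_3-l_3)^2+4V .
\end{equation}
We regard $H$ as a function on the level $\mathbf M\cdot\boldsymbol\gamma=f$, defined up to an additive constant. Two operations are inessential: a rotation of the body axes about the third axis, and a gauge change $\mathbf l\to\mathbf l+\boldsymbol\gamma\times\nabla\chi$ with polynomial $\chi$, which does not alter (\ref{ep}). Write
\[
H_k=M_1^2+M_2^2+2M_3^2+2kM_3 .
\]

\begin{theorem}\label{main}
Let $A=B=2C$. Let $\mathbf l$ be a real polynomial vector, and let $V$ be the sum of a real polynomial in $\boldsymbol\gamma$ and a real rational function of $\gamma_3$. A complementary integral exists on the level $I_3=f$ if and only if a rotation and a gauge change bring $H$ to one of the following forms:
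\begin{align*}
\mathrm{I}.\quad&H_0+g(\gamma_3)M_3+W(\gamma_3);\\
\mathrm{II}.\quad&H_k+2c(M_1+3b\gamma_1)+b\gamma_3(2M_3+4k-b\gamma_3);\\
\mathrm{III}.\quad&H_k+2K(M_3+k)\gamma_1+a\gamma_2-K^2\gamma_3^2+\frac{\lambda}{\gamma_3^2},\qquad f\lambda=0;\\
\mathrm{IV}.\quad&H_k+a_1\gamma_1+a_2\gamma_2+a\gamma_1\gamma_2+\frac{\lambda}{\gamma_3^2},\qquad f=0;\\
\mathrm{V}.\quad&H_k+2K(M_3+k)(\gamma_1^2-\gamma_2^2)+a\gamma_1\gamma_2-K^2\gamma_3^2(1-\gamma_3^2)\\
&\qquad+\frac{\lambda}{\gamma_3^2}+\rho\Big(\frac1{\gamma_3^4}-\frac1{\gamma_3^6}\Big),\qquad f=0,\quad k\rho=0 .
\end{align*}
\end{theorem}

The families correspond to earlier work as follows.

\medskip
\begin{tabular}{|l|l|l|}
\hline
Family & Author, year & Conditions\\ \hline
I & Lagrange type & \\ \hline
II & Steklov--Rubanovsky type \cite{Rub} 1968 & \\ \hline
III & Sokolov \cite{Sok} 2001, Yehia \cite{Y03} 2003 & $\lambda=0$\\ \hline
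III & Yehia and Elmandouh \cite{YE11} 2011 & $f=0$\\ \hline
IV & Yehia \cite{Y96} 1996 & \\ \hline
V & Yehia and Elmandouh \cite{YE13} 2013 & $k=0$\\ \hline
V & Bizyaev, Borisov and Mamaev \cite{BBM} 2016 & $\rho=0$\\ \hline
\end{tabular}
\medskip

To identify the case of \cite{YE13}, substitute its $\mathbf l$ and $V$ in (\ref{H}) and rotate the axes so that its parameter $c$ vanishes. Its parameter $n$ contributes only the constant $4n^2-4nf$. What remains is V with $k=0$, after rescaling the constants.

\begin{corollary}\label{cor}
In the class of Theorem \ref{main} the following statements hold.
\begin{enumerate}
\item If there is a complementary integral, there is one of degree at most four.
\item If $(K,a)\ne(0,0)$, the Hamiltonian V has no complementary integral on any level $f\ne0$.
\item If an integrable problem is not of type I, and $V$ has a pole other than a double pole at $\gamma_3=0$, then the problem is that of \cite{YE13}.
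\end{enumerate}
\end{corollary}

Statements 1 and 3 follow from the theorem and the integrals below. Statement 2 is obtained in Section \ref{lower}.

\subsection*{The complementary integrals}

In case I the integral is $M_3$. In case II it is
\begin{equation}\label{G2}
M_3^2+2kM_3+2c(M_1+b\gamma_1),
\end{equation}
as direct differentiation shows. For the other cases we need explicit integrals, valid also for complex parameters. Put $\HH=-H/2$ and
\[
x,y=\gamma_1\pm i\gamma_2,\quad \zeta=i\gamma_3,\quad J=iM_3,\quad P=\tfrac12(M_1-iM_2),\quad Q=-\tfrac12(M_1+iM_2).
\]
Then
\[
z:=xy=1+\zeta^2,\qquad xP-yQ-\zeta J=f .
\]
The nonzero brackets are
\begin{gather*}
\{x,J\}=x,\quad\{y,J\}=-y,\quad\{P,J\}=-P,\quad\{Q,J\}=Q,\\
\{x,P\}=\{y,Q\}=\zeta,\quad\{\zeta,P\}=\tfrac y2,\quad\{\zeta,Q\}=\tfrac x2,\quad\{P,Q\}=\tfrac J2 .
\end{gather*}
From now on a dot denotes $\{\cdot,\HH\}$. For $\HH=J^2+2PQ+E(J,x,y,\zeta)$ and $\Omega=J+E_J$ we have
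\begin{gather*}
\dot x=(\Omega+J)x+2\zeta Q,\qquad \dot y=-(\Omega+J)y+2\zeta P,\qquad \dot\zeta=xP+yQ,\\
\dot P=-\Omega P-\zeta E_x-\tfrac12yE_\zeta,\qquad \dot Q=\Omega Q-\zeta E_y-\tfrac12xE_\zeta,\qquad \dot J=yE_y-xE_x .
\end{gather*}

For $j=1,2$ let $A_j=\alpha_jJ+a_j$, $B_j=\beta_jJ+b_j$ and $\tau_j=\alpha_j\beta_j$, with
\begin{equation}\label{con}
\alpha_jb_j+\beta_ja_j=2\kappa\tau_j .
\end{equation}
Put $\mathcal A=A_1+xA_2$, $\mathcal B=B_1+yB_2$, $U=\lambda\zeta^{-2}+\rho z\zeta^{-6}$, and take
\begin{equation}\label{ref}
\HH=J^2+2PQ+\kappa J+x\mathcal A+y\mathcal B+2\tau_1\zeta^2+2\tau_2z\zeta^2+U
\end{equation}
under one of three assumptions:
\[
\mathrm{III}:\ A_2=B_2=\rho=0;\qquad \mathrm{IV}:\ \alpha_j=\beta_j=f=\rho=0;\qquad \mathrm{V}:\ A_1=B_1=f=0 .
\]
The Hamiltonian is real when $\kappa=ik$, $\beta_j=-\bar\alpha_j$, $b_j=\bar a_j$, and $k,\lambda,\rho$ are real. A rotation then makes the nonzero $\alpha_j$ equal to $iK/2$ or, if both vanish, makes the last nonzero $a_j$ imaginary. This gives the Hamiltonians III--V of the theorem, with $\lambda$ and $\rho$ rescaled.

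Let $*$ be the symmetry that exchanges $x$ with $y$, $P$ with $Q$ and $A_j$ with $B_j$, and changes the signs of $J,\kappa,f$. Define
\begin{align*}
Z&=P^2+y(A_1+\tau_1y)+\zeta^2(A_2+\tau_2y^2)+\tfrac12y^2(\lambda\zeta^{-2}+\rho\zeta^{-6}),\\
N&=y(A_1+2\tau_1y)+2\zeta^2(A_2+2\tau_2y^2),\\
\Gamma&=\zeta(Q\mathcal A-P\mathcal B)+(J+\kappa)\big(PQ+\tfrac12(U-\lambda)\big)\\
&\qquad+\tau_1(J-\zeta^2J-2f\zeta)-\tau_2\zeta^2(zJ+\kappa).
\end{align*}
Differentiating, and using (\ref{con}) and $\dot\zeta=2xP-\zeta J-f$, we get
\[
\dot Z=-2\Omega Z+\kappa N+f\lambda y^2\zeta^{-3}+2\rho Jy^2\zeta^{-6}
\]
and
\begin{align*}
\big(\zeta(Q\mathcal A-P\mathcal B)&+(J+\kappa)PQ\big)^{\textstyle\cdot}
=Q^2(yA_1+2\zeta^2A_2)-P^2(xB_1+2\zeta^2B_2)\\
&+\zeta^2(a_2b_1x-a_1b_2y)+\big(2\tau_1+\tau_2(2z-1)\big)\zeta^2\dot J\\
&+2\tau_2(J+\kappa)\zeta\dot\zeta-\tfrac12U'\big(\zeta(x\mathcal A-y\mathcal B)+(J+\kappa)\dot\zeta\big).
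\end{align*}
Since $y^2Q^2-x^2P^2=-(\zeta J+f)\dot\zeta$, the second identity gives
\[
\dot\Gamma=NZ^*-N^*Z-\rho\zeta^{-6}\dot J .
\]
Also, $y^2Z^*-x^2Z$ equals $z\dot J-(\zeta J+f)\dot\zeta$ in case III and $\frac12\zeta^2\dot J-\zeta J\dot\zeta$ in case V. Therefore the function
\begin{equation}\label{I4}
I_4=ZZ^*-\kappa\Gamma-\frac{\rho J^2}{2\zeta^4}-f\lambda\Big(\frac J\zeta+\frac f{2\zeta^2}\Big)
\end{equation}
satisfies
\begin{equation}\label{dI4}
\dot I_4=\Big(\frac{f\lambda}{\zeta^3}+\frac{\kappa\rho}{\zeta^6}\Big)\dot J .
\end{equation}
Its terms of highest degree are $P^2Q^2$, so it is independent of $\HH$. This proves that the conditions of the theorem are sufficient.

\section{Completeness of the list}

We first let $\boldsymbol\gamma$ tend to complex infinity, where the system becomes solvable. An integrability obstruction in the spirit of Poincar\'e then determines the polynomial terms one after another. The singular terms are determined by residues along the free motion. The use of reflections in Section \ref{top} follows an idea of Kozlov and Treshchev \cite{KT}, and Lemma \ref{exact} adapts Ziglin's lemma on leading parts \cite{Zig}.

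\subsection{Normal form and leading parts}

By the relation $xP=yQ+\zeta J+f$, the terms of $\HH$ linear in $P,Q$ reduce to $C_0(\zeta)(xP+yQ)$, the terms $x^{n-1}C_n(\zeta)Q$ with $n\ge1$, and their conjugates. The remainder consists of multiples of $J$ and potential terms.

The gauge function $x^n\chi_n(\zeta)$, with its conjugate, changes $C_n$ by a constant multiple of $n\zeta\chi_n+z\chi_n'$ if $n\ge1$, and of $\chi_0'$ if $n=0$. The first operator raises the degree by exactly one. We may therefore assume
\begin{equation}\label{nf}
\HH=J^2+2PQ+Jg_0+V_0+\sum_{n\ge1}\big[c_nx^{n-1}Q+x^n(Jg_n+V_n)+\text{c.c.}\big].
\end{equation}
Here the $c_n$ are constants, $V_0$ is rational in $\zeta$, and the other $g_n,V_n$ are polynomials in $\zeta$. If the sum vanishes we are in case I. Assume that it does not, and that a complementary integral $F$ exists.

The momenta conjugate to $\ln x$ and $\ln y$ are
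\[
X=(xP-f/2)/\zeta,\qquad Y=(yQ+f/2)/\zeta .
\]
We have $J=X-Y$ and put $S=X+Y$. Then
\begin{equation}\label{T}
J^2+2PQ=T-\frac{f\zeta J}z-\frac{f^2}{2z},\qquad T=X^2+Y^2-\frac{2XY}z .
\end{equation}
We call the flow of $T$ the \emph{free motion}. Along it, with $f=0$ in $P$ and $Q$ and with $L^2=2T-J^2$,
\begin{equation}\label{free}
\dot\zeta^2=L^2\zeta^2+L^2-J^2,\qquad Q=\text{const}\cdot e^{Jt},\qquad x=\text{const}\cdot e^{Jt}(\dot\zeta+J\zeta).
\end{equation}
After the time $2\pi i/L$ the quantities $\zeta,\dot\zeta$ return to their values, while $x$ is multiplied by $e^{2\pi iJ/L}$. This factor is generically not a root of unity. Hence a rational integral of the free motion does not depend on $x$, and so it is a function of $J$ and $T$.

It follows that the terms of highest degree in $F$ form a polynomial $\Phi(J,T)$. Subtracting a polynomial in $\HH$, we may assume $\Phi_J\ne0$.

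We work in the field $\mathbb C(x,\zeta,X,Y)$ and assign weights $w(X)=w(Y)=1$, $w(x)$ and $w(\zeta)=\varepsilon$. The part of $G$ of greatest weight is denoted by $G^0$. For a quotient of polynomials it is the quotient of their leading parts. Two kinds of weights are used.
\begin{itemize}
\item[(a)] $w(x)=\varepsilon=0$. Then $\HH^0=T$.
\item[(b)] $\varepsilon>0$, the numbers $w(x),\varepsilon$ are rationally independent, and $\HH^0$ is $X^2+Y^2$ plus terms of lower degree in the momenta. In leading parts $z$ becomes $\zeta^2$, and the bracket becomes
\[
\{x,X\}=x,\qquad\{x,Y\}=0,\qquad\{\zeta,X\}=\{\zeta,Y\}=\zeta/2 .
\]
\end{itemize}
Let $D=\{\cdot,\HH^0\}$. In both cases $w(\dot G)\le w(G)+1$, and the part of $\dot G$ of weight $w(G)+1$ is $DG^0$. In particular $DF^0=0$.

In case (b), the terms of $F^0$ of highest degree are a monomial $x^n\zeta^q$ times a form in $X,Y$. They commute with $X^2+Y^2$, which forces $n=q=0$. Hence $w(F)\le\deg F$, and so
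\begin{equation}\label{F0}
F^0=\Phi(J,X^2+Y^2)+\text{terms of lower degree}.
\end{equation}
Thus $F^0$ and $\HH^0$ are algebraically independent in both cases.

Call a homogeneous function \emph{exact} if it equals $DG_0$ for a homogeneous rational $G_0$.

\begin{lemma}\label{exact}
Suppose that the homogeneous rational integrals of $D$ are algebraic over $\mathbb C(F^0,\HH^0)$, and that their weights lie in a discrete subgroup of $\mathbb R$. Then $(\dot G)^0$ is exact for every rational $G$ with $\dot G\ne0$.
\end{lemma}

\pf If $DG^0\ne0$, then $(\dot G)^0=DG^0$. Otherwise take a weighted homogeneous relation $\Pi(G^0,F^0,\HH^0)=0$ of least degree in $G^0$, and replace $G$ by $\Pi(G,F,\HH)$. This multiplies $(\dot G)^0$ by $\Pi_G(G^0,F^0,\HH^0)$, a nonzero integral of $D$, and so does not affect exactness. It also strictly lowers $w(G)-w(\dot G)$, which is at least $-1$. As long as $DG^0=0$, this difference stays in one coset of the discrete subgroup. The process therefore stops. \qed

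The hypothesis holds for the weights (a), as shown above. For the weights (b) it is checked where it is used.

\subsection{The highest harmonic}\label{top}

Let $m$ be the largest of the numbers $n\ge1$ with $c_n\ne0$ or $g_n\ne0$, and the numbers $n/2$ with $n\ge1$ and $V_n\ne0$. Put
\[
p=\max(\deg g_m,\tfrac12\deg V_{2m}),
\]
or $p=-1$ if $g_m=V_{2m}=0$. Let $u=x^m\zeta^p$. Choose a small irrational $\varepsilon>0$, and choose $w(x)$ so that $w(u)=1$. Then
\[
\HH^0=X^2+Y^2+\ell u+vu^2,\qquad(\ell,v)\ne(0,0),
\]
where $v$ is constant, $\ell=\alpha J$ if $p\ge0$, and $\ell=c_mY$ if $p=-1$.

\begin{lemma}
Either $p=0$, or $m=1$ and $p=-1$.
\end{lemma}

\pf The function $F^0$ is a polynomial in $X,Y,u$. The flow of $D$ preserves $I=pX-(2m+p)Y$. The curves $I=\text{const}$, $\HH^0=\text{const}$ in the space of $(X,Y,u)$ are conics. They are generically irreducible, because either $\ell=0$ and $v\ne0$, or $\ell$ is not a multiple of $(2m+p)X+pY$. So $F^0$ is constant on each of them.

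The two points of such a conic with $u=0$ are exchanged by the reflection of the $(X,Y)$-plane that reverses the vector $(2m+p,p)$. By (\ref{F0}), $\Phi(J,X^2+Y^2)$ is invariant under this reflection. It is also invariant under the reflection that reverses $(1,1)$, and it is not a function of $X^2+Y^2$ alone. Hence the angle $\theta$ between the two vectors is a rational multiple of $\pi$.

Now $\cot\theta=(m+p)/m$ is rational and nonnegative. The only rational values of the cotangent at rational multiples of $\pi$ are $0,\pm1$ \cite[Cor.~3.12]{Niv}. Thus $p=0$ or $p=-m$. \qed

In each case we shall compare $\HH$ with a Hamiltonian $\HH'$ that has the same leading part and a known integral $F'$. The following observation will be used repeatedly. Suppose that
\[
F'^0=\Phi'(I,\HH^0),\qquad\Phi'_I\ne0,
\]
and that $\delta=(\HH-\HH')^0$ satisfies $\{\delta,I\}=c\delta$ with a constant $c\ne0$. We have $\dot F'=\{F',\HH-\HH'\}$, and
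\[
\{F'^0,\delta\}=-\Phi'_{\HH^0}D\delta-c\,\Phi'_I\,\delta .
\]
This expression is either zero or the leading part of $\dot F'$. By Lemma \ref{exact}, in both cases
\begin{equation}\label{cmp}
\delta=(\HH-\HH')^0\ \text{ is exact.}
\end{equation}

\subsection{The case $m=1$, $p=-1$}

Here $u=x/\zeta$ and $\HH^0=X^2+Y^2+c_1Yu$. The integrals of $D$ are $S$ and $\eta=(\HH^0-S^2)/2$, and
\[
DY=\tfrac12c_1Yu=\eta+SY-Y^2,\qquad D(\zeta/Y)=S\,\zeta/Y .
\]
So $\zeta^qR(u,X,Y)$ is exact only if
\begin{equation}\label{ode}
(\eta+SY-Y^2)\psi'+qS\psi=Y^qR
\end{equation}
has a solution $\psi$ rational in $Y$. For $q\ne0$ and generic $S,\eta$, the exponents of the homogeneous equation at the two zeros of $DY$ are not integers. Hence the integrals of $D$ have $q=0$, and Lemma \ref{exact} applies.

Take for $\HH'$ the Hamiltonian II, suitably rotated, with the same $f$ and $c_1$ and the same first two coefficients of $g_0$. The leading part of its integral (\ref{G2}) is proportional to $\HH^0-S^2/2$.

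Suppose that $\HH-\HH'$ is not constant, and drop its constant term at $\zeta=\infty$. The difference is real, and terms containing $y$ weigh less than their conjugates. So its leading part is $\zeta^qR$ with one of the following:
\begin{itemize}
\item $R=1$, up to a factor, and $q\ne0$;
\item $R=d_1J+d_2u$ and $q\ge1$, where $d_1=0$ if $q=1$.
\end{itemize}
By (\ref{cmp}), equation (\ref{ode}) is solvable.

For $R=1$, the substitution $Y\to-\eta/Y$ reduces $q<0$ to $q>0$. For the second form, use $J=S-2Y$ and subtract a multiple of $Y^q$ from $\psi$ to remove $u$. In all cases the right side becomes $e_1Y^{q+1}+e_0Y^q\neq0$. Here $q\ge1$, the $e_i$ do not depend on $\eta$, and $e_1=0$ if $q=1$.

A rational solution has no finite poles, so $\psi=\sum_{j=0}^q\psi_jY^j$. The coefficient of $Y^j$ on the left of (\ref{ode}) is
\[
(j+1)\eta\psi_{j+1}+(j+q)S\psi_j-(j-1)\psi_{j-1}.
\]
For $j<q$ it vanishes. This gives $\psi_j=t_j\psi_{j+1}$, where
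\[
t_j=\frac{-(j+1)\eta}{(j+q)S-(j-1)t_{j-1}},\qquad t_{-1}=0 .
\]
Each $t_j$ with $j\ge0$ is a nonzero rational function of $\eta$ that vanishes at $\eta=0$. Since $\psi\neq0$, we have $\psi_q\ne0$. The equation for $j=q+1$ reads $-q\psi_q=e_1$, so $q\ge2$. The equation for $j=q$ then shows that $t_{q-1}$ does not depend on $\eta$, a contradiction.

Hence $\HH$ is of type II.

\subsection{The case $p=0$: the leading term}

Now $u=x^m$ and $\HH^0=X^2+Y^2+\alpha Ju+vu^2$. The integrals of $D$ are $Y$ and $h=\HH^0$. Put $\xi=2X+\alpha u$, $\Delta=\alpha^2-4v$ and $\nu^2=h-Y^2$. Then
\begin{equation}\label{curve}
Dx=x\xi,\qquad D\zeta=S\zeta,\qquad \xi^2=\Delta u^2+4\alpha Yu+4\nu^2 .
\end{equation}
If $\zeta^qR(x,X,Y)$ is exact, then the equation
\begin{equation}\label{nab}
\nabla_q\Psi:=D\Psi+qS\Psi=R
\end{equation}
has a rational solution on the generic curve (\ref{curve}) in the variables $x,\xi$. Let $q\ne0$, and let $R$ be regular for $x\ne0,\infty$. The following local facts restrict $\Psi$.
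\begin{itemize}
\item[(A)] $\Psi$ has no poles with $x\ne0,\infty$, since $D$ is a nonvanishing vector field there.
\item[(B)] At the two points $x=0$, $\xi=\pm2\nu$, the operator $\nabla_q$ multiplies $x^n$, to leading order, by $\pm2n\nu+q(Y\pm\nu)\ne0$. So $\Psi$ and $R$ have the same order there. In particular $\Psi$ is unique, the integrals of $D$ do not contain $\zeta$, and Lemma \ref{exact} applies.
\item[(C)] At a point at infinity let $\Psi$ grow like $x^d$, and let $\deg R$ be the order of growth of $R$. If $\Delta=0$, then $S\sim-\alpha u/2$ and $\xi=o(u)$, so $d=\deg R-m$. If $\Delta\ne0$, put $\sigma=\alpha/\sqrt\Delta$. Where $\xi\sim\pm\sqrt\Delta\,u$ we have
\[
\nabla_q\Psi=\pm\sqrt\Delta\,\big(d+\tfrac12q(1\mp\sigma)\big)u\Psi+\text{smaller terms}.
\]
So either $d$ has the \emph{exceptional value} $-\frac12q(1\mp\sigma)$ and $\deg R<d+m$, or $d$ is not exceptional and $d=\deg R-m$.
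\end{itemize}

\begin{lemma}\label{four}
We have $c_m=0$ and $\Delta\ne0$. With a suitable sign of $\sqrt\Delta$, the pair $(m,\sigma)$ is one of $(\frac12,0)$, $(1,0)$, $(1,1)$, $(2,1)$.
\end{lemma}

\pf Apply Lemma \ref{exact} to $G=Y$. The leading part of $\dot Y$ is $c_mYu/(2\zeta)$ if $c_m\ne0$, and $-2XY/\zeta^2$ otherwise. Since $\nabla_{-2}1=-2X-2Y$, we obtain a solution of
\[
\nabla_{-1}\Psi=u\quad(c_m\ne0),\qquad\text{or}\qquad\nabla_{-2}\Psi=1\quad(c_m=0).
\]
By uniqueness, $\Psi$ depends on $x$ only through $u$. It is not constant, and by (A) and (B) it has no finite poles. So it has a pole at infinity, necessarily of exceptional order. Thus $\Delta\ne0$, and one of the numbers $\frac12|q|(1\mp\sigma)$ is a positive multiple of $m$. If $\alpha\ne0$ then $m$ is an integer. Hence $\sigma$ is always an integer, and we take $\sigma\ge0$.

If $\sigma=0$, then $|q|/2$ is a multiple of $m$. Since $c_m\ne0$ requires an integer $m$, we get $q=-2$ and $m=\frac12$ or $1$.

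If $\sigma=1$, then $\Psi$ has a single pole, of order $|q|$. For $q=-1$ this contradicts the two zeros given by (B). So $q=-2$ and $m=1$ or $2$.

Let $\sigma\ge2$. Clearing denominators gives $\nabla_q\Psi=e(Y,h)R$, with polynomials $\Psi(X,Y,u)$ and $e\ne0$. The surface $\nu^2=\sigma^2Y^2$ is the pair of invariant planes
\[
\xi=\pm(\sqrt\Delta\,u+2\sigma Y).
\]
On these planes $\nabla_q$ multiplies $u^n$, to lowest order, by $(\pm(2mn+q)\sigma+q)Y$. This is not zero for $q=-1,-2$. So if $\nu^2-\sigma^2Y^2$ divides $e$, then $\Psi$ vanishes on both planes and the factor can be cancelled. We may thus assume that $e$ does not vanish identically on the plane with the upper sign.

On that plane $\nabla_q$ raises the degree in $u$ by exactly one, because $mn+\frac12q(1-\sigma)>0$ for $n\ge0$. This excludes $R=1$. It also excludes $R=u$, since $\Psi$ would be independent of $u$ and $S$ does not vanish at $u=0$. \qed

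Note that $\sigma=0$ means $\alpha=0$, and $\sigma=1$ means $v=0$.

\subsection{The case $p=0$: the other polynomial terms}\label{lower}

Take for $\HH'$ the Hamiltonian (\ref{ref}) with $U=0$ and with the following type and area constant:
\[
\begin{array}{c|cccc}
(m,\sigma)&(\frac12,0)&(1,0)&(1,1)&(2,1)\\ \hline
\text{type}&\mathrm{III}&\mathrm{IV}&\mathrm{III}&\mathrm{V}\\
\text{area constant}&f&0&f&0
\end{array}
\]
Both Hamiltonians are regarded as functions of $x,\zeta,X,Y$. For the coefficients present in the given type, put
\[
\kappa=g_0(0),\quad\alpha_j=g_j(0),\quad\beta_j=-\bar\alpha_j,\quad a_j=V_j(0).
\]
Put $b_j=\bar a_j$ if $\sigma=0$. If $\sigma=1$, determine $b_m$ from (\ref{con}). Up to a constant,
\[
\HH-\HH'=E+b'y^m
\]
with $E$ real, and $b'=0$ if $\sigma=0$.

Let $F'$ be the integral (\ref{I4}) of $\HH'$. By (\ref{F0}), its leading part is an integral of $D$ equal to $X^2Y^2$ at $x=0$. It is therefore $Y^2(h-Y^2)$. So (\ref{cmp}) applies whenever the leading part of $\HH-\HH'$ has $q\ne0$.

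Call the weight of a term at $\varepsilon=0$ its \emph{height}. For small $\varepsilon$, terms are ordered first by height and then by the power of $\zeta$. Terms of $E$ containing $y$ are lower than their conjugates, and $y^m$ has height $-1$.

We claim that $E$ is a function $U(\zeta)$ vanishing at infinity, and that for the types IV and V we have $f=0$ and $U=O(\zeta^{-2})$. Otherwise, by (\ref{nf}) and (\ref{T}), the leading part $\delta=\zeta^qR$ of $\HH-\HH'$ has one of the three forms below, up to a factor. We exclude them in turn.

\smallskip
\emph{(i) $q\ge1$, and $R=x^n(d_1J+d_2u)$ or $R=x^n$, with $n\ge0$.} The exceptional values in (C) are not positive. By (A)--(C), $\Psi/x^n$ has no poles, so $\Psi=Cx^n$. But
\[
\nabla_qx^n=x^n\big((2n+q)X+qY+n\alpha u\big),
\]
and the functions $X,u,1$ are linearly independent on the curve. For the first form of $R$ we need $C(2n+q)=d_1=-Cq$. For the second we need $C(2n+q)=0$. In both cases $C=0$, a contradiction.

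\smallskip
\emph{(ii) $q=-1$, the type is IV or V, and $R$ is $J$, $1$ or, for $m=2$, $xY$.} These come respectively from $f\neq0$, from a term $1/\zeta$ of $V_0$ at infinity, and from $c_1\ne0$. Since $J=-2Y-\nabla_{-1}1$, we may take $R=x^n$ with $0\le n<m$.

For type IV the exceptional value $\frac12$ is not an integer, so $\Psi$ has no poles. For type V the exceptional values are $0$ and $1$, so $\Psi$ has at most one simple pole, on a curve of genus one. In both cases $\Psi$ is constant. This is impossible, since $S$ is not proportional to $x^n$.

\smallskip
\emph{(iii) $q=0$, the type is V, and $\delta=x(d_1J+d_2x^2)$ or $\delta=x$.} For any function $e(x,J)$, direct differentiation gives
\[
\big\{\zeta^4z^{-2}Y^2(X^2+e),\ T+e\big\}=2\zeta^4z^{-3}Y^3(2e-xe_x).
\]
For $e=\alpha Jx^2$, the two entries of the bracket are the parts of greatest height of $F'$ and $\HH'$. Put
\[
G=F'+\zeta^4z^{-2}Y^2\delta
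\]
and linearize the identity in $e$. The part of $\dot G$ of greatest height is $2\zeta^4z^{-3}Y^3(2\delta-x\delta_x)$, together with the contribution of $\{F',c_1Q\}$. If $c_1\ne0$, that contribution leads, and Lemma \ref{exact} brings us back to (ii) with $R=xY$. Otherwise Lemma \ref{exact} gives
\[
\nabla_{-2}\Psi=x(d_1J-d_2x^2)\qquad\text{or}\qquad\nabla_{-2}\Psi=x .
\]
By uniqueness $\Psi$ is odd in $x$, whereas the exceptional values $0$ and $2$ are even. So (A)--(C) give $\Psi=Cx$. But $\nabla_{-2}x=x(\alpha x^2-2Y)$ is not proportional to either right side.

\smallskip
This proves the claim, and with it statement 2 of Corollary \ref{cor}.

It remains to show that $b'=0$ when $\sigma=1$. Keep $w(x)=1/m$, but take an irrational $\varepsilon$ between $1/(2m)$ and $1/m$. The leading part of $\HH$ is unchanged. If $b'\ne0$, the leading part of $\HH-\HH'=U+b'y^m$ is now $b'\zeta^{2m}/u$. By (\ref{cmp}), the equation $\nabla_{2m}\Psi=1/u$ is solvable. At the point with the lower sign in (C), the exceptional value is $-2m=\deg R-m$. Neither alternative of (C) can then hold. So $b'=0$, and
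\[
\HH=\HH'+U(\zeta)
\]
with a real Hamiltonian $\HH'$ of type III, IV or V.

\subsection{The singular terms}

We now use the weights (a). An exact function has no residues, as a function of $t$, along a generic free motion. Terms that are multiplied by different factors under rotation about the third axis must satisfy this condition separately.

\begin{lemma}\label{res}
Let $j=1$ or $2$, and let $\chi$ be rational. If $e^{jJt}\chi(\zeta(t))$ has no residues along generic free motions, then $\chi$ is a polynomial plus a multiple of $(j+1)\zeta^{-j-2}+j\zeta^{-j}$.
\end{lemma}

\pf Let $\zeta(0)=\zeta_*$ and $\dot\zeta(0)=s$. Let $r_n$ be the residue of $e^{jJt}(\zeta-\zeta_*)^{-n}$ at $t=0$. Then $r_1=1/s$ and $r_2=jJ/s^2-L^2\zeta_*/s^3$. Computing the second derivative of $(\zeta-\zeta_*)^{-n}$ from (\ref{free}) and integrating by parts, we get
\[
n(n+1)s^2r_{n+2}+n(2n+1)L^2\zeta_*r_{n+1}+(n^2L^2-j^2J^2)r_n=0 .
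\]

If $\zeta_*\ne0$, fix $L\neq0$ and let $s\to0$. Then $r_n$ has exact order $s^{1-2n}$. So the $r_n$ are linearly independent, and $\chi$ has no pole at $\zeta_*$.

If $\zeta_*=0$, take $s=1$, so that $L^2=J^2+1$. Then
\begin{equation}\label{rec}
r_1=1,\qquad r_2=jJ,\qquad r_{n+2}=\frac{(j^2-n^2)J^2-n^2}{n(n+1)}\,r_n .
\end{equation}
These polynomials in $J$ have distinct degrees, except for $r_j$ and $r_{j+2}$. Their only linear relation is therefore $(j+1)r_{j+2}+jr_j=0$. \qed

Write $F'=(PQ)^2-\kappa(J+\kappa)PQ+F''$. Let $G$ be obtained by replacing $PQ$ with $PQ+U/2$ in the first two terms. Since $(PQ+U/2)^{\textstyle\cdot}=\{PQ,\HH'\}$, we have
\[
\dot G=U\{PQ,\HH'\}-\tfrac12\kappa U\dot J-\tfrac12U'(y\partial_P+x\partial_Q)F''.
\]
The terms of highest degree are those of
\begin{equation}\label{lead}
-QA_1(\zeta U+zU')-xQA_2(\zeta^2U)'
\end{equation}
and of its image under $*$. By Lemma \ref{exact} they have no residues.

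\smallskip
\emph{Suppose that $A_1\ne0$.} By (\ref{free}) and Lemma \ref{res}, the polar part of $\zeta U+zU'$ is a multiple of $2\zeta^{-3}+\zeta^{-1}$. The operator $U\mapsto\zeta U+zU'$ turns every pole into a pole, including poles at $z=0$. It maps $\zeta^{-2}$ to $-2\zeta^{-3}-\zeta^{-1}$. Hence $U=\lambda/\zeta^2$.

For type IV the proof is complete. For type III, suppose $f\lambda\ne0$. Then (\ref{dI4}) and Lemma \ref{exact} show that $x/\zeta^3$ has no residue. But, by (\ref{rec}) with $j=1$,
\[
\operatorname{Res}\,e^{Jt}(\dot\zeta+J\zeta)\zeta^{-3}=\tfrac32Jr_2\ne0 .
\]
So $f\lambda=0$.

\smallskip
\emph{Suppose that $A_1=0$.} Then $A_2\ne0$, the Hamiltonian $\HH'$ is of type V, and $U=O(\zeta^{-2})$ at infinity. Integration by parts gives
\[
\operatorname{Res}\,e^{2Jt}(\dot\zeta+J\zeta)(\zeta^2U)'=J\operatorname{Res}\,e^{2Jt}\zeta^3U'.
\]
By Lemma \ref{res}, the function $\zeta^3U'$, which is bounded at infinity, is a constant plus a multiple of $3\zeta^{-4}+2\zeta^{-2}$. Hence
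\[
U=\lambda\zeta^{-2}+\rho(\zeta^{-4}+\zeta^{-6}).
\]
If $\kappa\rho\ne0$, then (\ref{dI4}) and Lemma \ref{exact} show that $x^2/\zeta^6$ has no residue. But, by (\ref{rec}) with $j=2$,
\[
\operatorname{Res}\,e^{2Jt}(\dot\zeta+J\zeta)^2\zeta^{-6}=(3J^2+1)r_4+r_6=\tfrac15(12J^2+1)r_4\ne0 .
\]
So $\kappa\rho=0$. This completes the proof of Theorem \ref{main}. \qed

\section{Physical interpretation}

In the model used in \cite{YE13}, the body carries masses, charges and magnetized parts, and moves in static axisymmetric fields whose potentials are polynomials in the space coordinates. Integration over the body then gives polynomial $V$ and $\mathbf l$, whatever the three distributions are. Theorem \ref{main} therefore lists all problems of this kind with $A=B=2C$ that have a complementary integral. They are the five families, with polynomial $W$ and with $\lambda=\rho=0$.

In families II--IV the Hamiltonian is then of degree two in $\mathbf M,\boldsymbol\gamma$. These cases already occur in the problem of a perforated body in an ideal fluid. Apart from the Lagrange type I, the only integrable case that needs forces of higher degree is V with $K\ne0$. This is the finite part of the case of Yehia and Elmandouh, with a gyrostatic momentum allowed. Multipole fields of higher order produce nothing further, on any level of the cyclic integral.

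\end{document}
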